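\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerlettered}{Theorem}
\newenvironment{lettered}[1]
  {\renewcommand\theinnerlettered{#1}\innerlettered}{\endinnerlettered}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Conv}{Conv}

\begin{document}

\title{An elementary approach to canonical growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witt Nystr\"om attached to an ample line bundle $L$ and a point $p$ a
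plurisubharmonic function on the tangent space at $p$. He showed that its
growth determines the volume, the Seshadri constant and the infinitesimal
Okounkov bodies of $L$, and that it gives K\"ahler embeddings of large balls.
We give short proofs of these four theorems, including their versions for big
line bundles. The Seshadri and embedding theorems come from a Lipschitz
estimate, obtained by differentiating sections and summing a binomial series.
The other two come from one cycle of inequalities for spaces of polynomials.
\end{abstract}

\maketitle

\section{Introduction}

On a polarized toric manifold the sections of the line bundle are polynomials
on $\CC^n$, and the moment polytope records how fast these polynomials grow.
For a general polarized manifold $(X,L)$, Okounkov \cite{Ok} obtained a convex
body by keeping only the leading monomial of each section at a point $p$. Witt
Nystr\"om \cite{WN} kept the whole leading homogeneous part instead. The
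outcome is a plurisubharmonic (psh) function on $T_pX$, canonical up to a
bounded term, about which he proved four main theorems.

His proofs go through metrics with minimal singularities on blowups of $X$ and
of $X\times\mathbb{P}^1$, and they draw on several deep results about big line
bundles. In this paper we prove the four theorems, in the same generality, by
working directly with the leading parts.

\subsection{Canonical growth conditions}

Let $X$ be a connected projective manifold of dimension $n\geq1$, let $L$ be an
ample line bundle with a smooth metric $\phi$, and let $p\in X$. For
$s\in H^0(X,kL)$ put $\|s\|^2:=\sup_X|s|^2e^{-k\phi}$, and let $\cB_k$ be the
set of nonzero $s$ with $\|s\|\leq1$.

Fix coordinates $z$ centered at $p$ and a trivialization of $L$ near $p$. The
\emph{leading part} $s_{hom}$ of $s$ is the lowest nonzero homogeneous term of
its Taylor series, and $0_{hom}:=0$. It has degree $\ord_p(s)$, and as a
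polynomial on $T_pX\cong\CC^n$ it does not depend on the coordinates.

\begin{definition}[\cite{WN}]
The function $\phi_{L,p}$ is the upper semicontinuous regularization of
\begin{equation}\label{defu}
u:=\sup\Big\{\frac1k\ln|s_{hom}|^2: s\in\cB_k,\ k\geq1\Big\}.
\end{equation}
The class $\phi_{L,p}+O(1)$ is the \emph{canonical growth condition} of $L$ at
$p$.
\end{definition}

Another metric or trivialization changes $u$ by a bounded function.

\subsection{Main results}

The following four theorems are those of \cite{WN}, with the same lettering.
We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\MA(w)=(dd^cw)^n$.

\begin{lettered}{A}
$\displaystyle\int_{T_pX}\MA(\phi_{L,p})=(L^n)$.
\end{lettered}

The Seshadri constant $\epsilon(X,L,p)$ is the infimum of
$L\cdot C/\mult_pC$ over the irreducible curves $C$ through $p$.

\begin{lettered}{B}
$\epsilon(X,L,p)=\sup\{\lambda:\lambda\ln(1+|z|^2)\leq\phi_{L,p}+O(1)\}$.
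\end{lettered}

Given a complete flag $V_\bullet$ in $T_pX$, take coordinates in which
$V_i=\{z_1=\dots=z_i=0\}$. Order $\mathbb{N}^n$ first by
$|\alpha|=\sum\alpha_i$ and then lexicographically, and let $v(f)$ be the
smallest exponent occurring in a nonzero power series $f$. The
\emph{infinitesimal Okounkov body} $\Delta(L,V_\bullet)$ is the closed convex
hull of the points $v(s)/k$ with $0\neq s\in H^0(X,kL)$ and $k\geq1$.

\begin{lettered}{C}
For every flag $V_\bullet$, the body $\Delta(L,V_\bullet)$ can be recovered
from $\phi_{L,p}+O(1)$.
\end{lettered}

Let $B_R:=\{|z|<R\}\subseteq\CC^n$. A K\"ahler form $\omega_0$ on $\CC^n$
\emph{fits into $(X,L)$ at $p$} if for each $R>0$ there are a K\"ahler form
$\omega_R\in c_1(L)$ and a holomorphic embedding $f_R:B_R\to X$ with
$f_R(0)=p$ and $f_R^*\omega_R=\omega_0$.

\begin{lettered}{D}
A K\"ahler form $dd^c\phi_0$ on $\CC^n$ fits into $(X,L)$ at $p$ provided
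that, under some linear identification $\CC^n\cong T_pX$, the difference
$\phi_{L,p}-\phi_0$ tends to $+\infty$ as $|z|\to\infty$.
\end{lettered}

\subsection{Big line bundles}

The definitions above also apply to a big line bundle. If $p$ lies in the ample
locus $\Amp(L)$, the four theorems hold after three changes. The number $(L^n)$
becomes
\[
\vol(L):=\limsup_{k\to\infty}\frac{n!}{k^n}h^0(X,kL).
\]
The Seshadri constant becomes the moving Seshadri constant
$\epsilon_{mov}(X,L,p)$. Finally, $\omega_R$ is allowed to be a K\"ahler
current with analytic singularities. These are Theorems A$'$--D$'$ of
\cite{WN}. We treat the ample and big cases together.

\subsection{Outline of proofs}

The main observation is that a directional derivative of the leading part of a
section of $kL$ is the leading part of a section of $(k+2a)L$. Here $a$ is a
fixed integer, and the norm grows by a factor $O(k)$. Inserting this in
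Taylor's formula shows that $e^{-au}$ is Lipschitz (Proposition \ref{lip}).

It follows that $\phi_{L,p}=u$, and that on any ball finitely many sections
compute $u$ up to a small error. Theorem B is then a statement about the orders
of vanishing of such sections. For Theorem D we rescale them to build an
explicit metric on $L$, and glue in $\phi_0$ with a maximum.

For Theorems A and C, let $\Delta(u)$ be the Okounkov body of all polynomials
whose growth is permitted by $u$. We prove that
\[
\int\MA(u)\leq\vol(L)\leq n!\vol\Delta(L,V_\bullet)\leq n!\vol\Delta(u)
\leq\int\MA(u),
\]
so that equality holds throughout.

Besides Cauchy's estimates and basic properties of ample line bundles, we use
two classical facts, both stated in Section \ref{secprel}. One is the
continuity of $\MA$ under locally uniform convergence. The other is that the
degree of a projective variety can be computed from its Fubini--Study volume or
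from its Hilbert polynomial.

\subsection{Related work}

In \cite{WN}, Theorem A is deduced from Kiselman's minimum principle,
Boucksom's analytic formula for the volume, and results of
Boucksom--Favre--Jonsson \cite{BFJ} and Hisamoto on restricted volumes. Theorem
B uses Berman's Bergman kernel asymptotics \cite{Be}, and Theorem D uses his
$C^{1,1}$-regularity theorem together with Demailly's regularization. Theorem C
uses in addition Hisamoto's theorem on graded linear series \cite{Hi} and the
volume formula for Okounkov bodies \cite{KK,LM}. None of these results is
assumed here. The mass formula was later extended to normal bundles in K\"ahler
manifolds \cite{WN3}, again through restricted volumes, and
He--Testorf--Wang \cite{HTW} have applied the construction to $L^2$-extension.
Our method needs sections, so it does not reach the transcendental setting of
\cite{WN3}.

Several of our steps have close precedents. Differentiation of sections is
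familiar from Ein--K\"uchle--Lazarsfeld \cite{EKL}. Twisted vector fields also
drive Berman's regularity proof \cite{Be}, where their flows act on psh
functions. Passing from bounds on derivatives of polynomials to continuity of
an extremal function is a known device in approximation theory; see
Baran--Bia\l as-Cie\.z \cite{BB}. Approximating an envelope by finite linear
systems in order to compute its mass is the idea behind \cite{Hi}, recently
extended by Finski \cite{Fi}. The lattice point counts go back to
\cite{Ok,KK,LM}, and Lemma \ref{count} rests on an easy case of a theorem of
Khovanskii \cite{Kh}. The body $\Delta(u)$, the deduction of Theorem C from an
equality of volumes, and the gluing by a maximum are taken from \cite{WN}.
Rescaled bases of sections are used for such a gluing in the companion paper
\cite{WN2}, where the limits are monomials. What we add is the direct estimate
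for $u$ and the arrangement of these elementary steps into a full proof.

\section{Preliminaries}\label{secprel}

\subsection{Ample loci and Seshadri constants}\label{secamp}

A point $x$ belongs to the ample locus $\Amp(F)$ of a $\mathbb{Q}$-line bundle
$F$ if some positive multiple of $F$ equals $A+D$, with $A$ ample and $D$ an
effective divisor not passing through $x$. Some positive multiple of $F$ then
has a section that is nonzero at $x$.

Let $\pi:\tilde X\to X$ be the blowup of $p$, with exceptional divisor
$E=\mathbb{P}(T_pX)$. For $p\in\Amp(L)$ we set, as in \cite{WN},
\[
\epsilon_{mov}(X,L,p):=\sup\{\lambda:E\subseteq\Amp(\pi^*L-\lambda E)\}.
\]
It suffices to consider rational $\lambda$, since $E$ is compact and ampleness
is an open condition.

For ample $L$ this number is $\epsilon(X,L,p)$. Indeed, $\pi^*L-\lambda E$ is
ample for $0<\lambda<\epsilon(X,L,p)$, being ample for small $\lambda>0$ and
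nef at the right endpoint \cite[\S5.1]{La}. Conversely, suppose that
$E\subseteq\Amp(\pi^*L-\lambda E)$. The strict transform of an irreducible
curve $C$ through $p$ meets this ample locus, so
$L\cdot C-\lambda\mult_pC>0$.

\subsection{Metrics and Monge-Amp\`ere measures}

A K\"ahler current is a closed $(1,1)$-current that dominates a K\"ahler form.
It has analytic singularities if its local potentials have the form
$c\ln\sum|g_j|^2$ plus a smooth function, with $c>0$ and finitely many
holomorphic $g_j$.

We only need $\MA(w)$ for continuous psh functions $w$. It is a positive
measure, and $\MA(w_j)\to\MA(w)$ weakly when $w_j\to w$ locally uniformly
\cite[III.3]{De}. In that case
\begin{equation}\label{lsc}
\int_{\CC^n}\MA(w)\leq\liminf_{j\to\infty}\int_{\CC^n}\MA(w_j).
\end{equation}
The next lemma is classical (cf.\ \cite{Ta}).

\begin{lemma}\label{comp}
Let $w_1,w_2$ be continuous psh functions on $\CC^n$ such that
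$w_1\leq w_2+O(1)$ and $w_2\to+\infty$ at infinity. Then
$\int\MA(w_1)\leq\int\MA(w_2)$.
\end{lemma}

\begin{proof}
Given $R,\delta>0$, choose $C$ so that $g:=\max(w_1+C,(1+\delta)w_2)$ equals
$w_1+C$ on $B_R$. Outside a compact set $g=(1+\delta)w_2$, so by Stokes'
theorem
\[
\int_{B_R}\MA(w_1)\leq\int_{\CC^n}\MA(g)=(1+\delta)^n\int_{\CC^n}\MA(w_2).
\]
Let $R\to\infty$ and $\delta\to0$.
\end{proof}

\subsection{Spaces of polynomials}

Let $f_1,\dots,f_N$ be polynomials whose span $S$ contains $1,z_1,\dots,z_n$,
and let $S^m$ be the span of the products of $m$ elements of $S$. The map
$[f_1:\dots:f_N]$ embeds $\CC^n$ as a Zariski open subset of a projective
variety $Y$ with homogeneous coordinate ring $\bigoplus_mS^m$. Therefore
\begin{equation}\label{deg}
\int_{\CC^n}\MA\Big(\ln\sum_i|f_i|^2\Big)=\deg Y
=\lim_{m\to\infty}\frac{n!}{m^n}\dim S^m,
\end{equation}
by the theorems of Wirtinger and Hilbert \cite[Ch.~5--6]{Mu}.

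We have $v(fg)=v(f)+v(g)$. By Gaussian elimination, $v$ takes exactly $d$
values on the nonzero elements of a $d$-dimensional space of power series. We
also use that $m^{-n}\#(mK\cap\mathbb{Z}^n)\to\vol K$ for every compact convex
set $K\subseteq\mathbb{R}^n$.

\begin{lemma}\label{count}
Let $\Gamma:=v(S\setminus\{0\})$. The number in \eqref{deg} is at least
$n!\vol\Conv(\Gamma)$.
\end{lemma}

\begin{proof}
The set $\Gamma$ contains $0$ and the standard basis vectors. Put
$r:=\sum_{\alpha\in\Gamma}|\alpha|$. A lattice point of $m\Conv(\Gamma)$ can be
written as
\[
\sum_{\alpha\in\Gamma}t_\alpha\alpha=\sum\lfloor t_\alpha\rfloor\alpha
+\sum(t_\alpha-\lfloor t_\alpha\rfloor)\alpha,
\qquad t_\alpha\geq0,\quad\sum t_\alpha=m.
\]
The first sum on the right is a sum of at most $m$ elements of $\Gamma$. The
second lies in $\mathbb{N}^n$ and is a sum of at most $r$ basis vectors. After
padding with zeros, the point is a sum of $m+r$ elements of $\Gamma$, and hence
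is a value of $v$ on $S^{m+r}$. Thus
$\dim S^{m+r}\geq\#(m\Conv(\Gamma)\cap\mathbb{Z}^n)$, and we let $m\to\infty$.
\end{proof}

\section{The leading parts}\label{seclead}

From now on $L$ is big and $p\in\Amp(L)$. Write $aL=A+D$ with $a$ a positive
integer, $A$ ample and $D$ effective and not passing through $p$. If $L$ is
ample we take $D=0$. After passing to a multiple, $A$ is very ample and
$TX\otimes A$ is globally generated. Multiplying suitable sections by a
defining section $s_D$ of $D$, we obtain
\begin{itemize}
\item $\sigma_0,\dots,\sigma_n\in H^0(X,aL)$ with leading parts
$1,z_1,\dots,z_n$;
\item $\xi_1,\dots,\xi_n\in H^0(X,TX\otimes aL)$ with
$\xi_i(p)=\partial/\partial z_i$.
\end{itemize}

Let $s\in\cB_k$ and $m:=\ord_p(s)$. The multiplicity of a divisor at a point is
at most its degree in a projective embedding, so $m\leq bk$ with
$b:=L\cdot A^{n-1}$. Fix a closed coordinate ball of radius $\rho$ around $p$,
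on which $\phi\leq M$, say. Since $s_{hom}(z)$ is the coefficient of $t^m$ in
$s(tz)$, Cauchy's estimate gives $|s_{hom}(z)|\leq e^{kM/2}(|z|/\rho)^m$. Hence
\begin{equation}\label{cauchy}
\frac1k\ln|s_{hom}(z)|^2\leq\frac{\ord_p(s)}{k}\ln|z|^2+C_0
\end{equation}
with $C_0$ independent of $k$ and $s$. Using the $\sigma_i$ for a lower bound,
we get
\begin{equation}\label{bounds}
\frac1a\ln(1+|z|^2)-O(1)\leq u\leq b\ln(1+|z|^2)+C_0.
\end{equation}
In particular $u$ is finite and tends to $+\infty$ at infinity.

Let $W_k$ be the span of the leading parts of sections of $kL$. It is the
graded space associated with the filtration of $H^0(X,kL)$ by order of
vanishing at $p$. Thus $H^0(X,kL)$ has a basis whose leading parts form a basis
of $W_k$; we call such a basis \emph{adapted}. Leading parts are multiplicative
and have degree at most $bk$, so
\begin{equation}\label{W}
\dim W_k=h^0(X,kL)=O(k^n),\qquad W_k^m\subseteq W_{km}.
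\end{equation}
If $a$ divides $k$, the sections $\sigma_i\sigma_0^{k/a-1}$ show that
$1,z_1,\dots,z_n\in W_k$.

\section{On the regularity of $\phi_{L,p}$}

For $h\in\CC^n$ let $\partial_h:=\sum h_i\,\partial/\partial z_i$.

\begin{lemma}\label{diff}
There is a constant $C_1$ with the following property. For all $k\geq1$,
$s\in H^0(X,kL)$ and $h\in\CC^n$ there is an $s'\in H^0(X,(k+2a)L)$ such that
\[
s'_{hom}=\partial_hs_{hom}\qquad\text{and}\qquad\|s'\|\leq C_1k|h|\,\|s\|.
\]
\end{lemma}

\begin{proof}
If $\partial_hs_{hom}=0$, take $s'=0$. Otherwise put $\xi:=\sum h_i\xi_i$. In
any local trivialization of $L$, the sections $s$ and $\sigma_0$ are functions
and $\xi$ is a vector field, and we set
\[
s':=\sigma_0\,\xi(s)-\frac ka\,s\,\xi(\sigma_0).
\]
A change of trivialization replaces $s,\sigma_0,\xi$ by
$g^ks,g^a\sigma_0,g^a\xi$. The two terms containing $\xi(g)$ cancel, so $s'$ is
multiplied by $g^{k+2a}$. Thus $s'$ is a global section of $(k+2a)L$.

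Let $m:=\ord_p(s)$. Near $p$ we have $\sigma_0=1+O(|z|)$ and
$\xi=\partial_h+O(|z|)$, so $s'=\partial_hs_{hom}+O(|z|^m)$. As
$\partial_hs_{hom}$ is nonzero and homogeneous of degree $m-1$, it is the
leading part of $s'$.

For the norm, cover $X$ by finitely many compact sets, each inside a chart on
which $L$ is trivial, and fix a small $r>0$. On the ball of radius $r/k$ around
a point $x$ of one of these sets, the oscillation of $k\phi$ is bounded
independently of $x$ and $k$. Cauchy's estimate on that ball gives
$|ds(x)|e^{-k\phi(x)/2}\leq Ck\|s\|$ with a uniform constant $C$. Since
$\sigma_0$ and the $\xi_i$ are fixed, the bound on $\|s'\|$ follows.
\end{proof}

\begin{proposition}\label{lip}
The function $e^{-au}$ is Lipschitz on $\CC^n$. In particular $u$ is continuous
and psh, and $\phi_{L,p}=u$.
\end{proposition}

\begin{proof}
By \eqref{defu}, every $s'\in H^0(X,lL)$ with $l\geq1$ satisfies
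$|s'_{hom}|\leq\|s'\|e^{lu/2}$. Let $s\in\cB_k$ and $z,h\in\CC^n$. Applying
Lemma \ref{diff} $j$ times, we find
\[
|\partial_h^js_{hom}(z)|\leq k(k+2a)\cdots(k+2a(j-1))\,(C_1|h|)^j\,
e^{(k+2aj)u(z)/2}.
\]
Put $q:=k/(2a)$ and $x:=2aC_1|h|e^{au(z)}$. If $x<1$, Taylor's formula and the
binomial series give
\[
|s_{hom}(z+h)|\leq e^{ku(z)/2}\sum_{j\geq0}\frac{q(q+1)\cdots(q+j-1)}{j!}\,x^j
=e^{ku(z)/2}(1-x)^{-q}.
\]
Apply $\frac2k\ln$ to both sides and take the supremum over $s$ and $k$. Since
$x$ does not depend on them, we get $u(z+h)\leq u(z)-\frac1a\ln(1-x)$, that is,
\[
e^{-au(z+h)}\geq e^{-au(z)}-2aC_1|h|.
\]
This also holds when $x\geq1$, because the right side is then nonpositive.
Exchanging $z$ and $z+h$ gives the Lipschitz bound. As $u$ is finite, it is
continuous. It therefore equals its regularization, and a continuous supremum
of psh functions is psh.
\end{proof}

\begin{corollary}\label{approx}
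Given $R,\eta>0$, there are a multiple $k$ of $a$ and sections
$s_1,\dots,s_N\in\cB_k$, including an adapted basis of $H^0(X,kL)$, such that
\[
w:=\frac1k\ln\sum_i|(s_i)_{hom}|^2
\]
satisfies $|w-u|<\eta$ on $\overline B_R$.
\end{corollary}

\begin{proof}
At each point, one of the functions in \eqref{defu} exceeds $u-\eta$. By
continuity it does so on a neighbourhood, so finitely many sections suffice for
$\overline B_R$. Replacing a section by a power does not change its function in
\eqref{defu}. We may therefore assume that they all lie in $\cB_k$, where $k$
is an arbitrarily large common multiple of $a$ and their degrees. Add an
adapted basis, scaled to lie in $\cB_k$. Then $u-\eta<w\leq u+\frac1k\ln N$ on
$\overline B_R$. Since $N=O(k^n)$, the last term is less than $\eta$ for large
$k$.
\end{proof}

In the remaining sections we write $u$ for $\phi_{L,p}$.

\section{Seshadri constants}

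By Section \ref{secamp}, the following statement includes the ample case.

\begin{lettered}{B}
$\epsilon_{mov}(X,L,p)=\sup\{\lambda:\lambda\ln(1+|z|^2)\leq u+O(1)\}$.
\end{lettered}

\begin{proof}
Call the right side $\gamma$; it is positive by \eqref{bounds}. For $m\geq0$,
sections of $k\pi^*L-mE$ correspond to sections $s$ of $kL$ with
$\ord_p(s)\geq m$. Such a section is nonzero at $[z]\in E$ exactly when
$\ord_p(s)=m$ and $s_{hom}(z)\neq0$.

Suppose that $E\subseteq\Amp(\pi^*L-\lambda E)$ with $\lambda>0$ rational. For
each unit vector $z$ there are then $k$ and $s\in\cB_k$ with
$\ord_p(s)=k\lambda$ and $s_{hom}(z)\neq0$. Compactness of the sphere and
homogeneity give $u\geq\lambda\ln|z|^2-O(1)$. Since $u$ is also bounded below,
$\lambda\leq\gamma$.

Conversely, let $0<\lambda<\gamma$ be rational. Choose $r>1$ so that
$u(z)>\lambda\ln r^2+C_0$ whenever $|z|=r$. For each such $z$, \eqref{defu}
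provides $k$ and $s\in\cB_k$ with
\[
\frac1k\ln|s_{hom}(z)|^2>\lambda\ln r^2+C_0.
\]
Then $s_{hom}(z)\neq0$, and $\mu:=\ord_p(s)/k>\lambda$ by \eqref{cauchy}. So
$\pi^*L-\mu E$ is represented by an effective $\mathbb{Q}$-divisor missing
$[z]$. For small rational $\delta\in(0,\lambda)$ we also have
\[
\pi^*L-\delta E=\Big(\frac1a\pi^*A-\delta E\Big)+\frac1a\pi^*D,
\]
where the first term is ample and $\pi^*D$ misses $E$. As
$\delta<\lambda<\mu$, a convex combination shows that
$[z]\in\Amp(\pi^*L-\lambda E)$. This holds for every point of $E$, so
$\lambda\leq\epsilon_{mov}(X,L,p)$.
\end{proof}

\section{Volumes}

Fix a flag $V_\bullet$ and corresponding coordinates. Let
\[
P_k:=\{f\in\CC[z_1,\dots,z_n]:|f|^2e^{-ku}\text{ is bounded}\}.
\]
These are vector spaces with $W_k\subseteq P_k$ and $P_kP_l\subseteq P_{k+l}$.
By \eqref{bounds}, the elements of $P_k$ have degree at most $bk$. Let
$\Delta(u)$ be the closed convex hull of the points $v(f)/k$ with
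$0\neq f\in P_k$ and $k\geq1$. It is compact, and it has nonempty interior
because $1,z_1,\dots,z_n\in P_a$.

\begin{lettered}{A}
We have
\begin{equation}\label{all}
\int_{T_pX}\MA(u)=\vol(L)=n!\vol\Delta(L,V_\bullet)=n!\vol\Delta(u).
\end{equation}
For ample $L$ the common value is $(L^n)$.
\end{lettered}

\begin{proof}
We bound each term by the next one, and the last by the first.

(i) For $w$ as in Corollary \ref{approx}, \eqref{deg} and \eqref{W} give
\[
\int\MA(w)=\lim_{m\to\infty}\frac{n!\dim W_k^m}{(km)^n}
\leq\limsup_{m\to\infty}\frac{n!\,h^0(X,kmL)}{(km)^n}\leq\vol(L).
\]
Since $u$ is a locally uniform limit of such functions, \eqref{lsc} yields
$\int\MA(u)\leq\vol(L)$.

(ii) The $h^0(X,kL)$ values of $v$ on nonzero sections of $kL$ are lattice
points of $k\Delta(L,V_\bullet)$. Hence
$\vol(L)\leq n!\vol\Delta(L,V_\bullet)$.

(iii) For $0\neq s\in H^0(X,kL)$ we have $v(s)=v(s_{hom})$ and
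$s_{hom}\in P_k$. Hence
\begin{equation}\label{incl}
\Delta(L,V_\bullet)\subseteq\Delta(u).
\end{equation}

(iv) Let $k$ be a multiple of $a$, let $f_1,\dots,f_N$ be a basis of $P_k$, and
put $\Delta_k:=\frac1k\Conv(v(P_k\setminus\{0\}))$. By the definition of $P_k$
we have $\frac1k\ln\sum|f_i|^2\leq u+O(1)$. Lemmas \ref{count} and \ref{comp}
therefore give
\[
n!\vol\Delta_k\leq\int\MA\Big(\frac1k\ln\sum_i|f_i|^2\Big)\leq\int\MA(u).
\]
Taking powers shows that the polytopes $\Delta_{j!}$, $j\geq a$, increase and
that their union is dense in $\Delta(u)$. Being convex, this union contains the
interior of $\Delta(u)$. So $n!\vol\Delta(u)\leq\int\MA(u)$, which proves
\eqref{all}.

For ample $L$, the equality $\vol(L)=(L^n)$ is asymptotic Riemann--Roch.
\end{proof}

\section{Infinitesimal Okounkov bodies}

The spaces $P_k$ depend only on the class $u+O(1)$. Theorem C thus takes the
following form.

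\begin{lettered}{C}
For every flag $V_\bullet$ we have $\Delta(L,V_\bullet)=\Delta(u)$.
\end{lettered}

\begin{proof}
The set $\Delta(L,V_\bullet)$ is closed, and $\Delta(u)$ is the closure of its
interior. If the inclusion \eqref{incl} were strict, the difference would
contain an open ball. This contradicts \eqref{all}.
\end{proof}

\section{K\"ahler embeddings}

Let $\max_{reg}$ be a regularized maximum \cite[I.5.18]{De} that agrees with
$\max(x,y)$ when $|x-y|\geq1$. It takes a pair of smooth strictly psh functions
to a smooth strictly psh function.

\begin{lettered}{D}
Fix a linear identification $\CC^n\cong T_pX$, and let $\omega_0=dd^c\phi_0$ be
a K\"ahler form on $\CC^n$ such that $u-\phi_0\to+\infty$ at infinity. For each
$R>0$ there are a K\"ahler current $\omega_R\in c_1(L)$ with analytic
singularities and a holomorphic embedding $f_R:B_R\to X$ with $f_R(0)=p$ and
$f_R^*\omega_R=\omega_0$. If $L$ is ample, $\omega_R$ can be taken to be a
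K\"ahler form.
\end{lettered}

\begin{proof}
Use coordinates at $p$ that induce the given identification. Add a constant to
$\phi_0$ so that $\phi_0>u+4$ on $\overline B_R$, and then choose $R'>R$ so
that $\phi_0<u-4$ on $\partial B_{R'}$. Take $k$, $s_i$ and $w$ from Corollary
\ref{approx}, with $|w-u|<1$ on $\overline B_{R'}$, and put
$m_i:=\ord_p(s_i)$. Choose a rational $\delta\in(0,1)$ with $\delta|w|<1$ on
$\overline B_{R'}$.

Let $\phi_A$ be a smooth metric of positive curvature on $A$. The singular
metric $\psi_+:=\frac1a(\phi_A+\ln|s_D|^2)$ on $L$ is smooth near $p$, and we
add a constant so that $\psi_+(p)=0$ in our trivialization. For $t>0$ define a
singular metric on $L$ by
\[
\psi_t:=\frac{1-\delta}{k}\ln\sum_it^{-2m_i}|s_i|^2+\delta\psi_+.
\]
Its curvature dominates $\frac\delta a\,dd^c\phi_A$, so it is a K\"ahler
current. The singularities are analytic, since $\delta$ is rational and a
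product of sums of squared moduli is again such a sum. If $L$ is ample, then
$D=0$ and the $s_i$ span the sections of the very ample bundle $kL$, so
$\psi_t$ is smooth.

As $t\to0$, the functions $t^{-m_i}s_i(tz)$ converge to $(s_i)_{hom}(z)$
uniformly on $\overline B_{R'}$. The limits have no common zero, since
$1\in W_k$. Hence $\psi_t(tz)\to(1-\delta)w(z)$ uniformly on
$\overline B_{R'}$. Fix $t$ so small that the ball $\{|z|\leq tR'\}$ lies in
the chart, $\psi_t$ is smooth near it, and $|\psi_t(tz)-u(z)|<3$ on
$\overline B_{R'}$. Then
\[
\phi_0(z)>\psi_t(tz)+1\ \text{ on }\overline B_R,\qquad
\phi_0(z)<\psi_t(tz)-1\ \text{ near }\partial B_{R'}.
\]

Define $\phi_R$ to be $\max_{reg}(\phi_0(z/t),\psi_t(z))$ on
$\{|z|\leq tR'\}$ and $\psi_t$ on the rest of $X$. By the second inequality the
two definitions agree near $\{|z|=tR'\}$. Thus $\phi_R$ is a singular metric on
$L$ which is smooth and strictly psh near this closed ball and equals $\psi_t$
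outside it. So $\omega_R:=dd^c\phi_R$ is a K\"ahler current in $c_1(L)$ with
analytic singularities, and it is a K\"ahler form when $L$ is ample. Finally,
let $f_R(z):=tz$. The first inequality gives $\phi_R\circ f_R=\phi_0$ on $B_R$,
and hence $f_R^*\omega_R=\omega_0$.
\end{proof}

\end{document}
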